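\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\def\bA{\mathbb A}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\bP{\mathbb P}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\al{\alpha}
\def\de{\delta}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\Hom{\operatorname{Hom}}
\def\ord{\operatorname{ord}}

\begin{document}

\title{On the Deformations of Cones over General Sets of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the union of $r$ general lines through the origin of $\C^n$ is not
smoothable if $n=4$ and $r\ge31$, if $n=5$ and $r\ge19$, or if $n\ge6$ and
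$r\ge\binom{n+1}2$. For $n\ge6$, this finishes the classification begun by Pinkham and
continued by Greuel and Stevens. We also prove that, for each $n\ge4$ and all large $r$,
every deformation of a very general such curve is equisingular.
Deformations of positive weight are removed by changing the coefficient field of
the local ring. Those of negative weight are controlled by log canonical thresholds.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Reduced curve singularities of embedding dimension at most three are smoothable.
Mumford~\cite{M} showed that some curve singularities are not, and Pinkham~\cite{P}
found examples of a very simple kind: unions of concurrent lines.

If $\Ga\subset\bP^{n-1}$ is a set of $r$ points, let $X_\Ga\subset\C^n$ be the reduced cone
over~$\Ga$. This curve is often denoted by $L_r^n$.
For general $\Ga$, its delta invariant is
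$$\de(r)=\sum_{k\ge0}\max\Big(0,\,r-\binom{n-1+k}{n-1}\Big).$$
The problem, which goes back to \cite{P} and \cite{G}, is to find the pairs $(n,r)$
for which the general $X_\Ga$ is smoothable.

View $\bP^{n-1}$ as the hyperplane $H=\{x_0=0\}$ in $\bP^n$.
By an {\tt extension} of $\Ga$ we mean an arithmetically Cohen-Macaulay curve
$C\subset\bP^n$ such that $C\cap H=\Ga$ as schemes.
If $C$ is a smooth extension, the function $x_0$ on the affine cone over $C$ is a
smoothing of~$X_\Ga$. Such smoothings are said to have negative weight.
If $r\le\binom{n+1}2$, the general $X_\Ga$ has no deformations of positive weight,
and the problem is one of projective geometry. In this range it was solved by
Stevens \cite{S1,S2,S3}; see also Remark~3.14 in~\cite{Bo}.
The general cone with $r\le\binom{n+1}2$ is smoothable if $n\le5$.
If $n\ge6$, it is smoothable exactly when
\begin{equation}\label{list_e}
r\le n+2,\quad\hbox{or}\quad r=n+3\le14,\quad\hbox{or}\quad
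(n,r)\in\big\{(6,11),(6,13),(6,14),(7,12)\big\}.
\end{equation}

For larger $r$, deformations of positive weight appear, and a smoothing of $X_\Ga$ need
not come from a curve in~$\bP^n$. Quasi-homogeneous curves that are smoothable,
but not in negative weight, do exist; see~\cite{S3}.
Greuel~\cite{G} obtained further non-smoothable cones by comparing the number of moduli
of~$\Ga$ with Deligne's formula~\cite{D} for the dimension of a smoothing component.
The former is linear in $r$ and the latter grows like $r^{n/(n-1)}$, so this method covers
finitely many $r$ for each~$n$. Individual cones can also be tested by computer.

The work closest to ours is Section~3 of \cite{S3}. As noted there, for large $r$ the cones
are special members of their equisingularity stratum.
One can count the parameters of the whole stratum, but the conclusion then concerns
its general, non-homogeneous, member. This does not by itself decide the matter for the
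cone, since a smoothable curve may deform to a non-smoothable one.
To our knowledge, there was no $n\ge4$ for which the problem had been solved for
infinitely many~$r$.

\begin{thm}\label{thm1}
Suppose that
$$n=4~\hbox{and}~r\ge31,\qquad\hbox{or}\qquad n=5~\hbox{and}~r\ge19,
\qquad\hbox{or}\qquad n\ge6~\hbox{and}~r\ge\binom{n+1}2.$$
Then $X_\Ga$ is not smoothable for all $\Ga$ in a nonempty Zariski open subset
of $(\bP^{n-1})^r$.
\end{thm}

Together with the results of Stevens quoted above, this gives:

\begin{crl}
If $n\ge6$, the union of $r$ general lines through the origin of $\C^n$ is smoothable
if and only if \eqref{list_e} holds.
\end{crl}

{\it Remark:} These statements leave out 23 pairs: $n=4$ with $11\le r\le30$ and
$n=5$ with $16\le r\le18$. We do not decide them here.
Theorem~\ref{smooth_thm} below reduces each of them to the existence of a smooth extension.

\subsection{General Approach}

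Write the points of $\Ga$ as $p_i=(p_{i1},\ldots,p_{i,n-1},1)$.
We call $\Ga$ {\tt independent} if the numbers $p_{i\al}$ are algebraically independent
over~$\Q$. A very general $\Ga$ is independent.

The starting point is that, in characteristic zero, a one-parameter deformation is
a smoothing if its total space is regular away from the central fiber.
This is a property of a ring and does not involve the way $\C$ is embedded in it.
We may therefore simplify a deformation by ring automorphisms that are {\it not} $\C$-linear.
If $\Ga$ is independent, the field $\C$ has a derivation $\partial/\partial p_{i\al}$.
Applied to the coefficients of the equations of $X_\Ga$, it turns the $i$th line and leaves
the others fixed. Its multiples by powers of $x_n$ bend that line.
These operators account for all first-order deformations of nonnegative weight.
By exponentiating them, we convert an arbitrary deformation into one of negative weight
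with an isomorphic total space.
Derivations of $\C$ are a familiar substitute for moduli in the theory of algebraic
cycles~\cite{GG}. Here they replace the hypothesis of negative grading in~\cite{P}.

We are left with a question about extensions $C$ of~$\Ga$.
If $C$ is smooth, the generality of $\Ga$ forces $H^1(N_C(-1))=0$, as in \cite{Pe}
and~\cite{L}, and Riemann-Roch gives Theorem~\ref{thm1}.

If $C$ is singular, we project it to a line. The discriminant of the projection has
degree $2\de(r)$. On the other hand, the Jacobian of the $r$ sheets with respect to $\Ga$
has degree only $(n-1)r$. We bound the local orders of the discriminant by those of the
Jacobian, using an inequality of de~Fernex, Ein, and Musta\c{t}\u{a}~\cite{dFEM}.
The sheets are added one at a time, as points are in Berman's estimates for Vandermonde-type
determinants~\cite{Be}. For large $r$, only cones satisfy the resulting bounds.

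\subsection{Main Results}

Theorem~\ref{thm1} is a numerical consequence of the following statement.

\begin{thm}\label{smooth_thm}
Let $n,r\ge2$ and let $\Ga\subset\bP^{n-1}$ be an independent set of $r$ points.
The cone $X_\Ga$ is smoothable if and only if $\Ga$ has a smooth extension. In this case,
\begin{equation}\label{main_e}
(n-1)r-(n-3)\de(r)\ge n+1.
\end{equation}
\end{thm}

{\it Remark:} The inequality \eqref{main_e} is the classical parameter count for smooth
extensions. The new assertion is that it constrains all smoothings of the cone.
It is an equality for the smoothable cones with $(n,r)=(6,14),(7,12),(11,14)$.

For large $r$, we determine all deformations of $X_\Ga$.

\begin{thm}\label{rigid_thm}
For every $n\ge4$, there exists $r_0(n)$ such that the following holds for all independent
sets $\Ga\subset\bP^{n-1}$ of $r\ge r_0(n)$ points:\\
${}\quad$ (1) every extension of $\Ga$ is a cone over $\Ga$;\\
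${}\quad$ (2) every deformation of $(X_\Ga,0)$ over $\C[[\ep]]$ is equisingular,
i.e.~it is a union of $r$ smooth families of branches, one for each line,
which contain a common section.
\end{thm}

Thus, these cones are generic singularities in the sense of~\cite{S3}.
We do not compute $r_0(n)$.

Section~\ref{prelim_sec} fixes the notation. In Section~\ref{proof_sec}, we derive
Theorems~\ref{smooth_thm} and~\ref{thm1} from a normal form for deformations,
Proposition~\ref{normal_prp}, and reduce Theorem~\ref{rigid_thm} to its first part.
The normal form is constructed in Section~\ref{field_sec}.
The first part of Theorem~\ref{rigid_thm} is proved in Section~\ref{disc_sec}.

\section{Preliminaries}\label{prelim_sec}

\subsection{Notation: Deformations}

We put
$$P=\C[x_1,\ldots,x_n],\quad \wh P=\C[[x_1,\ldots,x_n]],\quad R=\wh P[[\ep]],\quad
\La=\C[[\ep]],\quad K=\La[1/\ep].$$
Let $I\subset P$ be a homogeneous ideal and $A=P/I$.
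A {\tt deformation} of $I$ is an ideal $J\subset R$ such that $\ep$ is a nonzerodivisor on
$R/J$ and the image of $J$ in $\wh P$ is $I\wh P$.
It is a {\tt smoothing} if the ring $(R/J)[1/\ep]$ is regular.
An algebraic or analytic smoothing gives one in this sense by completion.

We call a ring automorphism $\Phi$ of $R$ {\tt admissible} if $\Phi(\ep)=\ep$ and
$\Phi$ induces the identity on $R/\ep R$. It need not be $\C$-linear.
Admissible automorphisms take deformations of $I$ to deformations of $I$
and smoothings to smoothings.

We fix a row $f=(f_j)$ of homogeneous generators of $I$, of degrees $d_j$.
Let $\rho=(\rho_{jl})$ be a matrix whose columns generate the relations among the $f_j$,
with $\rho_{jl}$ homogeneous of degree $e_l-d_j$.
A row $(g_j)$ of polynomials in $x$ is {\tt low} if $\deg g_j<d_j$ for all~$j$.
A matrix $(\sigma_{jl})$ is {\tt low} if $\deg\sigma_{jl}<e_l-d_j$ for all $j,l$.
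Here $\deg0=-\infty$.

A derivation $D$ of the field $\C$ acts on $P$, $\wh P$, and $R$ through the coefficients.
By the Leibniz rule, the map
$$\xi_D\colon I\longrightarrow A,\qquad g\longmapsto Dg\bmod I,$$
is $P$-linear. It is homogeneous of degree zero.

\subsection{Notation: Sets of Points}

Let $m=n-1$ and let $\Ga$ be an independent set of $r$ points.
Its subsets are also independent. The Hilbert function of $\Ga$ is
$\min(r,\binom{m+k}m)$, because this is a nonempty open condition defined over~$\Q$. We put
$$\ell(r)=\min\Big\{k\ge0:\binom{m+k}m\ge r\Big\},\qquad \la(r)=(m!\,r)^{1/m}.$$
For fixed $n$,
\begin{equation}\label{delta_e}
\de(r)=\sum_{i=1}^r\ell(i),\qquad \ell(r)=\la(r)+O(1),\qquad
\de(r)=\Big(\frac m{m+1}+o(1)\Big)r\la(r).
\end{equation}
The ideal of $\Ga$ has regularity $\ell(r)+1$, so it is generated in degrees at most
$\ell(r)+1$.

An extension $C$ of $\Ga$ has degree $r$ and is smooth along $\Ga$.
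It is reduced, since it has no embedded points and each of its components meets~$H$.
Its Hilbert function is the sum function of that of $\Ga$, and so
\begin{equation}\label{chi_e}
\chi(\cO_C)=r-\de(r).
\end{equation}

\subsection{The Normal Module of $X_\Ga$}

Since $\Ga$ is independent, for $1\le i\le r$ and $1\le\al\le m$ we can choose a derivation
$D_{i\al}$ of $\C$ which sends $p_{i\al}$ to $1$ and all other $p_{j\beta}$ to~$0$.

\begin{lmm}\label{module_lmm}
If $I$ is the ideal of an independent set $\Ga$ and $k\ge0$, the vector space
$\Hom_P(I,A)_k$ is spanned by the elements $x_n^k\xi_{D_{i\al}}$.
\end{lmm}

Applying $D_{i\al}$ to the identity $g(p_j)=0$, for $g\in I$, we find that
\begin{equation}\label{deriv_e}
(D_{i\al}g)(p_i)=-\frac{\partial g}{\partial x_\al}(p_i),\qquad
(D_{i\al}g)(p_j)=0\quad\hbox{if}~j\ne i.
\end{equation}
Let $\xi\in\Hom_P(I,A)_k$. The curve $X_\Ga$ is smooth at $p_i\in\C^n$, and the vectors
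$\partial/\partial x_1,\ldots,\partial/\partial x_m$ form a basis of its normal space there.
Thus, there are $v_{i\al}\in\C$ such that
$$\xi(g)(p_i)=\sum_\al v_{i\al}\frac{\partial g}{\partial x_\al}(p_i)\qquad\forall\,g\in I.$$
By \eqref{deriv_e}, the homomorphism $\xi+x_n^k\sum_{i,\al} v_{i\al}\xi_{D_{i\al}}$ takes each
homogeneous $g\in I$ to a homogeneous element of $A$ that vanishes at every~$p_i$.
Such an element is zero. This proves the lemma.

\section{Proof of the Main Results}\label{proof_sec}

\subsection{From Deformations to Extensions}\label{global_subs}

\begin{prp}\label{normal_prp}
Let $I\subset P$ be a homogeneous ideal such that the $P$-module $\Hom_P(I,A)_{\ge0}$
is generated by $\xi_{D_1},\ldots,\xi_{D_N}$ for some derivations $D_1,\ldots,D_N$ of~$\C$.
For every deformation $J$ of $I$, there exist an admissible automorphism $\Phi$,
a row $F$ over $\La[x]$, and a matrix $Q$ over $\La[x]$ such that\\
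${}\quad$ (1) $F-f$ and $Q-\rho$ are low and divisible by $\ep$;\\
${}\quad$ (2) $FQ=0$;\\
${}\quad$ (3) the entries of $F$ generate $\Phi(J)$.
\end{prp}

This is proved in Section~\ref{field_sec}. For the rest of the present section,
$I$ is the ideal of an independent set $\Ga$ with $r\ge2$.
The proposition applies to $I$ by Lemma~\ref{module_lmm}.

Given $J$, we homogenize $F_j$ to degree $d_j$ and $Q_{jl}$ to degree $e_l-d_j$,
using the variable~$x_0$. We obtain $\wt F$ and $\wt Q$ over $\La[x_0,x]$ such that
\begin{equation}\label{homog_e}
\wt F\wt Q=0,\qquad (\wt F,\wt Q)\big|_{x_0=0}=(f,\rho),\qquad
(\wt F,\wt Q)\big|_{\ep=0}=(f,\rho).
\end{equation}
It follows that $x_0$ is a nonzerodivisor modulo $(\wt F)$.
Indeed, if $x_0u=\wt Fv$, then $v|_{x_0=0}$ is a relation among the~$f_j$.
Hence $v=\wt Qv'+x_0v''$ for some columns $v',v''$, and $u=\wt Fv''$.
This argument uses only the first two identities in \eqref{homog_e} and works over
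any field containing~$\C$. Over such a field, a pair satisfying these two identities
therefore defines an extension of~$\Ga$.

The same argument applies to $\ep$. Thus, the subscheme
$$\cC=\{\wt F=0\}\subset\bP^n_\La$$
is flat over $\La$. Its generic fiber $\cC_K$ is an extension of $\Ga$.
Its special fiber is the projective closure of $X_\Ga$, with vertex~$o$.
In particular, $\cC$ is smooth over $\La$ at all other points of the special fiber.
Since $\cC$ is proper over $\La$,
\begin{equation}\label{special_e}
\hbox{every singular point of $\cC_K$ specializes to $o$.}
\end{equation}
Finally, the completion of $\cO_{\cC,o}$ is $R/\Phi(J)$.

\subsection{Smoothings}

We now prove Theorem~\ref{smooth_thm}. We have already noted that a smooth extension gives
a smoothing. Conversely, suppose that $J$ is a smoothing. Then so is $\Phi(J)$.
Regularity descends along the faithfully flat homomorphism
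$$\cO_{\cC,o}[1/\ep]\longrightarrow\big(R/\Phi(J)\big)[1/\ep].$$
By \eqref{special_e}, the curve $\cC_K$ is regular. It is smooth, as $K$ has
characteristic zero.

The coefficients of $\wt F$ and $\wt Q$ lie in a finitely generated $\C$-subalgebra $S$ of~$K$.
After inverting an element of $S$, we may assume that $\{\wt F=0\}\subset\bP^n_S$ is smooth
over~$S$. A homomorphism of $\C$-algebras $S\to\C$ preserves the first two identities
in~\eqref{homog_e}. It thus produces a smooth extension $C$ of $\Ga$ over~$\C$.

Let $N_C$ be the normal bundle of $C$ in $\bP^n$.
Applied to the ideal of $C$, each derivation $D_{i\al}$ defines a section of~$N_C$.
Since $C$ is transverse to $H$, these sections restrict to a basis of $H^0(N_C|_\Ga)$
by~\eqref{deriv_e}. Multiplying them by $x_n^k$, we see that the sequence
$$0\longrightarrow N_C(k-1)\stackrel{x_0}{\longrightarrow}N_C(k)\longrightarrow
N_C(k)|_\Ga\longrightarrow0$$
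is exact on global sections for all $k\ge0$.
Thus, $H^1(N_C(k-1))$ injects into $H^1(N_C(k))$ for all $k\ge0$.
By Serre vanishing, $H^1(N_C(-1))=0$.
The bundle $N_C$ has rank $n-1$ and degree $(n+1)r-2\chi(\cO_C)$. By \eqref{chi_e},
$$h^0\big(N_C(-1)\big)=2r+(n-3)\chi(\cO_C)=(n-1)r-(n-3)\de(r).$$
Each nonzero $v\in\C^{n+1}=H^0(T_{\bP^n}(-1))$ induces a section of $N_C(-1)$.
If this section were zero, every tangent line of $C$ would pass through $[v]$, and
the smooth connected curve $C$ would be a line. As $r\ge2$, we conclude that
$h^0(N_C(-1))\ge n+1$. This proves Theorem~\ref{smooth_thm}.

To deduce Theorem~\ref{thm1}, denote the left-hand side of \eqref{main_e} by $\chi_n(r)$.
By \eqref{delta_e},
$$\chi_n(r+1)-\chi_n(r)=n-1-(n-3)\ell(r+1).$$
This is negative if $n\ge5$ and $r\ge\binom{n+1}2$, when $\ell(r+1)\ge3$.
It is also negative if $n=4$ and $r\ge20$, when $\ell(r+1)\ge4$. Furthermore,
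$$\chi_4(31)=93-89=4,\qquad \chi_5(19)=76-2\cdot36=4,\qquad
\chi_n\Big(\binom{n+1}2\Big)=\frac{(n^2-1)(6-n)}2.$$
So \eqref{main_e} fails in all cases of Theorem~\ref{thm1}, and $X_\Ga$ is not
smoothable if $\Ga$ is independent.

It remains to recall why smoothability is a closed condition.
Over the open set of configurations with the general Hilbert function, the projective
closures of the cones $X_\Ga$ form a flat family.
After a Veronese embedding of large degree, they satisfy $H^1(\cO(1))=0$.
A reduced projective curve with this property is a limit of smooth curves in the Hilbert
scheme if and only if its singularities are smoothable; see Proposition~29.9 in~\cite{H}.
The configurations with smoothable cone thus form a Zariski closed subset of this open set.
We have just shown that it is proper. This proves Theorem~\ref{thm1}.

\subsection{Arbitrary Deformations}

We next show that (1) implies (2) in Theorem~\ref{rigid_thm}.
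Let $J$ be any deformation of $I$, and let $\Phi$, $F$, and $\cC$ be as in
Subsection~\ref{global_subs}.
The fields $\overline K$ and $\C$ are isomorphic over $\Q(p_{i\al})$, being algebraically
closed of the same transcendence degree. By~(1), $\cC_{\overline K}$ is a cone over~$\Ga$.
Its vertex $a$ is its only singular point and so is defined over~$K$.
By \eqref{special_e}, $a\in\ep\La^n$.

The ideals $(F)$ and $(f(x-a))$ of $\La[x]$ agree after $\ep$ is inverted.
Neither quotient has $\ep$-torsion, so these ideals are equal.
The translation by $a$ is admissible. Hence $J=\Psi(IR)$ for an admissible
automorphism~$\Psi$, and
$$J=\bigcap_{i=1}^r\big(\Psi(x_1-p_{i1}x_n),\ldots,\Psi(x_m-p_{im}x_n)\big).$$
The $i$th ideal on the right defines a smooth family over $\La$ which deforms the $i$th line.
All of these ideals are contained in $(\Psi(x_1),\ldots,\Psi(x_n))$, which is the ideal
of a section. This is~(2).

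\section{A Change of Coefficient Field}\label{field_sec}

In this section, we prove Proposition~\ref{normal_prp}.
For each $k\ge1$, we construct an admissible automorphism $\Phi_k$ and truncations
$$F^{(k)}=f+\sum_{i=1}^{k-1}\ep^if^{(i)},\qquad Q^{(k)}=\rho+\sum_{i=1}^{k-1}\ep^i\rho^{(i)},$$
where the rows $f^{(i)}$ and matrices $\rho^{(i)}$ over $P$ are low.
With $J_k=\Phi_k(J)$, we require that
\begin{equation}\label{induct_e}
\hbox{the entries of $F^{(k)}$ lie in $J_k+\ep^kR$}\qquad\hbox{and}\qquad
F^{(k)}Q^{(k)}\equiv0\bmod\ep^k.
\end{equation}
For $k=1$, we take $\Phi_1$ to be the identity.

Suppose \eqref{induct_e} holds for some $k$. Choose a row $G$ over $R$ such that
$F^{(k)}+\ep^kG$ has entries in~$J_k$, and write $F^{(k)}Q^{(k)}=\ep^kU$. We put
$$g=G|_{\ep=0},\qquad u=U|_{\ep=0}=\sum_{i=1}^{k-1}f^{(i)}\rho^{(k-i)}.$$
The $l$th entry of $u$ has degree less than $e_l$. The row
$$\big(F^{(k)}+\ep^kG\big)Q^{(k)}=\ep^k\big(U+GQ^{(k)}\big)$$
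has entries in $J_k$. Since $\ep$ is a nonzerodivisor on $R/J_k$, so does $U+GQ^{(k)}$.
Setting $\ep=0$, we obtain
\begin{equation}\label{split_e}
u+g\rho+f\sigma=0
\end{equation}
for some matrix $\sigma$ over $\wh P$.

Write $g=g^-+g^+$, where $g^-$ is low and $g_j^+$ has order at least $d_j$.
Similarly, write $\sigma=\sigma^-+\sigma^+$, where $\sigma^-$ is low and $\sigma^+_{jl}$
has order at least $e_l-d_j$.
In the $l$th entry of \eqref{split_e}, we separate the terms of degree less than $e_l$
from the others. This gives
\begin{equation}\label{split_e2}
u+g^-\rho+f\sigma^-=0,\qquad g^+\rho+f\sigma^+=0.
\end{equation}
By the second identity, for each $b\ge0$ the components of degree $d_j+b$ of the series $g_j^+$
define an element of $\Hom_P(I,A)_b$. We apply the hypothesis on $I$ in each degree
and sum over~$b$. We obtain $h_1,\ldots,h_N\in\wh P$ such that the derivation
$$\theta=h_1D_1+\cdots+h_ND_N$$
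of $R$ satisfies $\theta f\equiv g^+$ modulo $I\wh P$.

Since $\theta(\ep)=0$ and $R$ contains $\Q$, the series $\Psi=\exp(-\ep^k\theta)$ converges
$\ep$-adically to an admissible automorphism. We set
$$\Phi_{k+1}=\Psi\circ\Phi_k,\qquad f^{(k)}=g^-,\qquad \rho^{(k)}=\sigma^-.$$
The row $\Psi(F^{(k)}+\ep^kG)$ has entries in $J_{k+1}$. Modulo $\ep^{k+1}$, it equals
$$F^{(k)}+\ep^k(g-\theta f)=F^{(k+1)}+\ep^k(g^+-\theta f).$$
Since $I\wh P\subset J_{k+1}+\ep R$, the first condition in \eqref{induct_e} holds for $k+1$.
The second follows from the first identity in \eqref{split_e2}.

By construction, $\Phi_{k+1}\equiv\Phi_k$ modulo $\ep^k$. The limit $\Phi$ of these
automorphisms is a ring endomorphism that fixes $\ep$ and induces the identity on $R/\ep R$.
It is bijective, since $R$ is $\ep$-adically complete.
The limits $F$ of $F^{(k)}$ and $Q$ of $Q^{(k)}$ satisfy (1) and (2).
The entries of $F$ lie in $\Phi(J)+\ep^kR$ for all $k$, and so in $\Phi(J)$ by Krull's
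intersection theorem. They generate $\Phi(J)/\ep\Phi(J)\cong I\wh P$.
By Nakayama's lemma, they generate $\Phi(J)$. This proves Proposition~\ref{normal_prp}.

\section{A Discriminant Estimate}\label{disc_sec}

\subsection{The Local Estimate}

Let $\cK$ be a finitely generated field over $\C$. A valuation $w$ of $\cK$ is
{\tt divisorial} if $w=\beta\ord_E$ for some $\beta>0$ and some prime divisor $E$
on a smooth model of~$\cK$. Its log discrepancy with respect to a nonzero rational form
$\omega$ of top degree is
$$\cA_\omega(w)=\beta(1+\ord_E\omega).$$
For the trivial valuation, we set $\cA_\omega=0$.
By the Hurwitz formula, $\cA_\omega(w)$ does not change when $w$ is extended to a finite
extension of~$\cK$. The restriction of a divisorial valuation to a subfield containing $\C$
is divisorial or trivial, by Abhyankar's inequality; see Lemma~4.1 in~\cite{BHJ}.

We use two known results on log canonical (lc) pairs:\\
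${}\quad$ (LC1) if $\mathfrak a$ is an ideal of colength $\nu\ge1$ on $\bA^m$, then
$(\bA^m,\mathfrak a^{m/\la(\nu)})$ is lc (Theorem~1.1 in~\cite{dFEM});\\
${}\quad$ (LC2) if $V'$ is a smooth divisor in a smooth variety $V$ and
$(V',(\mathfrak a\cO_{V'})^\gamma)$ is lc, then the pair formed by $V$, the divisor $V'$,
and $\mathfrak a^\gamma$ is lc near $V'$ (inversion of adjunction~\cite{EMY}).

Let $w$ be a divisorial valuation of $\cK$, with valuation ring~$\cO$.
The value of $w$ on a vector is the minimum of its values on the coordinates.
Suppose $y_1,\ldots,y_r\in\cO^m$ are vectors whose $mr$ coordinates are algebraically
independent over~$\C$. Let $w_i$ be the restriction of $w$ to $\C(y_1,\ldots,y_i)$, and let
$\cA_i$ be its log discrepancy with respect to the standard volume form on $(\bA^m)^i$.
We put
$$\cA_0=0,\qquad a_i=\cA_i-\cA_{i-1}.$$
For $T\subset\{1,\ldots,r\}$, let $I_T\subset\cO[x_1,\ldots,x_m]$ be the ideal of polynomials
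that vanish at $y_l$ for all $l\in T$. If $i\notin T$, we define
$$c(i,T)=\min\big\{w\big(g(y_i)\big):g\in I_T\big\}.$$
It is immediate that
\begin{equation}\label{subadd_e}
c(i,\{l\})=w(y_i-y_l),\qquad c(i,T\cup T')\le c(i,T)+c(i,T').
\end{equation}

\begin{lmm}\label{local_lmm}
For all $i$, all $l<i$, and all $T\subset\{1,\ldots,i-1\}$,
$$a_i\ge0,\qquad a_i\ge m\,w(y_i-y_l),\qquad c(i,T)\le\frac{\la(|T|)}m\,a_i.$$
If $t\in\cO$ and $(t,y_1,\ldots,y_r)$ is a transcendence basis of $\cK$, then
$\sum_ia_i\le\cA_{dt\wedge dy}(w)$, where $dy$ is the standard volume form on $(\bA^m)^r$.
\end{lmm}

Suppose first that $w_{i-1}=\beta\ord_E$, where $E$ lies on a smooth variety $M$ with
a birational morphism to $(\bA^m)^{i-1}$.
Let $Z\subset M\times\bA^m$ be the reduced union of the graphs of $y_l$, $l\in T$.
It is flat over the discrete valuation ring $\cO_{M,E}$.
After shrinking $M$ around the generic point of $E$, we may assume that $E$ is smooth,
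that the relative canonical divisor of $M$ is $bE$ for some $b$,
and that $Z$ is finite and flat of degree $|T|$ over~$M$.

The valuation $w_i$ has a center on $M\times\bA^m$, which is contained in $E\times\bA^m$.
Let $\cA'$ be its log discrepancy over the smooth variety $M\times\bA^m$. Then
$$\cA_i=\cA'+\beta b,\qquad \cA_{i-1}=\beta(1+b),\qquad a_i=\cA'-\beta.$$
Thus, $a_i$ is the log discrepancy of $w_i$ for the lc pair $(M\times\bA^m,E\times\bA^m)$,
and $a_i\ge0$. Since $\cO$ is flat over $\cO_{M,E}$, the ideal $I_T$ is generated by
the ideal $I_Z$ of~$Z$. So $w_i(I_Z)=c(i,T)$.

Suppose that the fibers of $Z\to M$ have lc threshold at least $\gamma$ in~$\bA^m$.
We apply (LC2) repeatedly, first from a fiber to $E\times\bA^m$ and then to $M\times\bA^m$.
It shows that the pair $(M\times\bA^m,E\times\bA^m)$ remains lc near $E\times\bA^m$ when
$I_Z^\gamma$ is added. Hence $a_i\ge\gamma\,c(i,T)$.
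By (LC1), we can take $\gamma=m/\la(|T|)$ if $T\ne\emptyset$.
If $T=\{l\}$, the fibers are reduced points and we can take $\gamma=m$.

If $w_{i-1}$ is trivial, the same argument applies to an open subset $M$ of $(\bA^m)^{i-1}$,
without the divisor~$E$. The last claim is the inequality $a_{r+1}\ge0$ for
an additional factor $\bA^1$ with coordinate~$t$. This proves the lemma.

\subsection{The Projection to a Line}

From now on, $m=n-1\ge3$ and $C$ is an extension of an independent set $\Ga$ of $r$ points.
Let $\mu$ be the largest multiplicity of a point of~$C$.
After a translation of $\C^n=\bP^n-H$, we may assume that it is attained at the origin.
Since $C$ is reduced of degree $r$, it is a cone if $\mu=r$.

A linear change of $x_1,\ldots,x_n$ with rational coefficients preserves independence.
We can therefore assume that $t=x_n$ is a general linear form.
The projection $\pi=[x_0:x_n]\colon C\to\bP^1$ is finite and flat of degree $r$
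and \'etale over $t=\infty$. By the generality of $t$ and Bertini's theorem,\\
${}\quad$ ($\pi1$) at a singular point of $C$, the length of the fiber of $\pi$ is the
multiplicity of $C$;\\
${}\quad$ ($\pi2$) at a smooth point of $C$, the length of the fiber of $\pi$ is at most two.\\
Let $B$ be the finite set of values of $t$ over which $\pi$ is not \'etale.

Let $s=(s_{i\al})$ be $mr$ variables. There is a field isomorphism from $\C$ to
$\overline{\C(s)}$ that takes $p_{i\al}$ to~$s_{i\al}$.
Using it, we view $C$ as a curve over a finite extension $\Bbbk$ of $\C(s)$ whose
points at infinity are $s_1,\ldots,s_r$.
We choose $\Bbbk$ so that the components of $C$ and the points of $\pi^{-1}(B)$ are
defined over it. Let $\cK$ be the splitting field over $\Bbbk(t)$ of the generic fiber of~$\pi$.
We call the points $y_1,\ldots,y_r\in\cK^m$ of this fiber the {\tt sheets} of~$C$.

The derivations $\partial/\partial s_{i\al}$ of $\C(s,t)$ extend uniquely to $\cK$. Put
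$$W=\det\big(\partial y_{j\beta}/\partial s_{i\al}\big)\in\cK.$$
The Galois group permutes the sheets, so $W^2\in\Bbbk(t)$.
Our derivations preserve the local rings of $\bP^1_\Bbbk$, and thus their unramified extensions.
It follows that $W^2$ is regular on $\bA^1_\Bbbk-B$.
At infinity, we can number the sheets so that $y_i-ts_i$ is regular.
Thus, $W^2$ has a pole of order exactly $2mr$ there.
In particular, $W\ne0$ and $(t,y_1,\ldots,y_r)$ is a transcendence basis of $\cK$ over~$\C$.

For $\tau\in B$, let $w_\tau$ be an extension of $\ord_{t-\tau}$ to $\cK$, with
$w_\tau(t-\tau)=1$. It is divisorial and nonnegative on the sheets.
We apply the previous subsection to it, with a numbering of the sheets
that may depend on~$\tau$. We write
$$a_{\tau,i}=a_i,\qquad c_{\tau,i}=c\big(i,\{1,\ldots,i-1\}\big),\qquad
a_\tau=\sum_{i=1}^ra_{\tau,i}.$$

\begin{lmm}
With notation as above,
\begin{equation}\label{global_e}
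\sum_{\tau\in B}(a_\tau-1)\le mr\qquad\hbox{and}\qquad
\sum_{\tau\in B}\sum_{i=1}^rc_{\tau,i}=\de(r).
\end{equation}
\end{lmm}

We have $dt\wedge dy=W\,dt\wedge ds$ and $\cA_{dt\wedge ds}(w_\tau)=1$.
By Lemma~\ref{local_lmm}, $a_\tau-1\le w_\tau(W)$.
Since the divisor of $W^2$ on $\bP^1_\Bbbk$ has degree zero, $\sum_{\tau\in B} w_\tau(W)\le mr$.
This gives the inequality.

By \eqref{chi_e}, the vector bundle $\pi_*\cO_C$ has degree $-\de(r)$.
So the discriminant of its trace form has $2\de(r)$ zeros, all in~$B$.
Over the valuation ring $\cO$ of $w_\tau$, this bundle becomes the lattice
$$\cO[x_1,\ldots,x_m]/I_{\{1,\ldots,r\}}\subset\cO^r.$$
The filtration by the ideals $I_{\{1,\ldots,i-1\}}$ gives a triangular basis of this lattice,
whose diagonal entries have valuations~$c_{\tau,i}$.
Thus, the discriminant has order $2\sum_ic_{\tau,i}$ at~$\tau$. This proves the lemma.

Each sheet specializes under $w_\tau$ to a point of $\pi^{-1}(\tau)$.
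We say that it passes through that point.
The number of sheets through a point is the length of the fiber there.
Let $\nu_{\tau,i}$ be the number of sheets $y_l$, $l<i$, that pass through the same point
as~$y_i$. By \eqref{subadd_e} and Lemma~\ref{local_lmm},
\begin{equation}\label{contact_e}
c_{\tau,i}\le\frac{\la(\nu_{\tau,i})}m\,a_{\tau,i}.
\end{equation}
If $y_i$ passes through a singular point $(q,\tau)$, then $w_\tau(y_i-q)\ge1$.
Indeed, by ($\pi1$) the function $t-\tau$ has minimal order on every branch at that point.
At a smooth point, $w_\tau(y_i-q)\ge1/2$ by~($\pi2$). By Lemma~\ref{local_lmm},
\begin{equation}\label{cost_e}
\nu_{\tau,i}\ge1\qquad\Longrightarrow\qquad a_{\tau,i}\ge
\begin{cases}m,&\hbox{if $y_i$ passes through a singular point};\\
m/2,&\hbox{otherwise}.\end{cases}
\end{equation}
Let $b_\tau=r-|\pi^{-1}(\tau)|\ge1$ be the number of indices $i$ with $\nu_{\tau,i}\ge1$.
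Since $m\ge3$, we obtain
\begin{equation}\label{third_e}
a_\tau\ge\tfrac32b_\tau,\qquad a_\tau\le3(a_\tau-1)\qquad\forall\,\tau\in B.
\end{equation}
This is the step that fails for curves in $\bP^3$.

\subsection{The Multiplicity of an Extension, I}

In this subsection and the next, $n$ is fixed and $r$ tends to infinity.
All estimates are uniform in $\Ga$ and~$C$.

\begin{lmm}\label{mult_lmm}
The largest multiplicity of $C$ satisfies $\mu=(1-o(1))r$.
\end{lmm}

Let $B'\subset B$ be the set of values $\tau$ such that $\pi^{-1}(\tau)$ contains a point of
multiplicity greater than~$\sqrt r$. If $\tau\notin B'$, then $\nu_{\tau,i}\le\sqrt r$ for all~$i$.
By \eqref{global_e}, \eqref{contact_e}, and \eqref{third_e},
$$\sum_{\tau\in B-B'}\sum_ic_{\tau,i}\le3r\la(\sqrt r)=o\big(r\la(r)\big).$$
In view of \eqref{delta_e}, the set $B'$ is nonempty for large $r$.
So the origin is a singular point and $0\in B'$.

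By \eqref{cost_e}, $a_\tau\ge m(\sqrt r-1)$ for $\tau\in B'$. By \eqref{global_e},
it follows that $|B'|=O(\sqrt r)$ and
$$\sum_{\tau\in B'}a_\tau\le mr+O(\sqrt r).$$
For all $\tau$ and $i$, we have $c_{\tau,i}\le\la(\mu)a_{\tau,i}/m$ by~\eqref{contact_e}.
For the sheet through the origin with $\nu_{0,i}=\nu\in\{1,\ldots,\mu-1\}$,
\eqref{contact_e} and \eqref{cost_e} give the better bound
$$c_{0,i}\le\frac{\la(\mu)}m\,a_{0,i}-\big(\la(\mu)-\la(\nu)\big).$$
Comparison with an integral shows that
$\sum_{\nu=1}^{\mu-1}\la(\nu)\le\frac m{m+1}\mu\la(\mu)$.
Adding up all of these bounds, we find that
$$\de(r)\le r\la(\mu)-\frac{\mu\la(\mu)}{m+1}+o\big(r\la(r)\big).$$
By \eqref{delta_e}, this means that
$$\frac m{m+1}\le\varphi(\mu/r)+o(1),\qquad\hbox{where}\quad
\varphi(z)=z^{1/m}\Big(1-\frac z{m+1}\Big).$$
The function $\varphi$ is strictly increasing on $[0,1]$, and $\varphi(1)=m/(m+1)$.
This proves the lemma.

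\subsection{The Multiplicity of an Extension, II}

We now show that $\mu=r$ if $r$ is large. Suppose instead that $\ka=r-\mu\ge1$.
By Lemma~\ref{mult_lmm}, $\ka=o(r)$.
By \eqref{cost_e}, $a_0\ge m(\mu-1)$. Thus, \eqref{global_e} and \eqref{third_e} imply that
\begin{equation}\label{rest_e}
a_0\le mr+1,\qquad \sum_{\tau\ne0}a_\tau=O(\ka),\qquad \sum_{\tau\ne0}b_\tau=O(\ka).
\end{equation}

Let $C'$ be the union of the components of $C$ that are not lines through the origin,
and let $r'$ be its degree. We claim that
\begin{equation}\label{residual_e}
r'=O(\ka).
\end{equation}
The degree $e$ of a component of $C'$ exceeds its multiplicity at the origin,
so $C'$ has at most $\ka$ components.
By the Hurwitz formula, the normalization of such a component has total ramification at least
$2e-2$ over~$\bP^1$. At most $e-1$ of it lies over $0$, and none over~$\infty$.
The total ramification of the normalization of $C$ over $\tau$ is at most~$b_\tau$.
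Hence the sum of the numbers $e-1$ over all components is at most $\sum_{\tau\ne0}b_\tau$.
Along with \eqref{rest_e}, this proves \eqref{residual_e}.

We estimate the terms of the second sum in \eqref{global_e} once more.
If $\tau\ne0$, then $\nu_{\tau,i}\le b_\tau=O(\ka)$. By \eqref{contact_e} and \eqref{rest_e},
\begin{equation}\label{away_e}
\sum_{\tau\ne0}\sum_ic_{\tau,i}=O\big(\ka\la(\ka)\big).
\end{equation}
At $\tau=0$, we number the sheets so that the lines through the origin come first.
They are indexed by $L=\{1,\ldots,r-r'\}$ and have the form $y_l=tq_l$, where the points
$q_l\in\Bbbk^m$ belong to~$\Ga$. Their union is an extension of an independent set, and
its projection is branched only over~$0$. By the identity in \eqref{global_e} for this union,
\begin{equation}\label{lines_e}
\sum_{l\in L}c_{0,l}=\de(r-r').
\end{equation}
By \eqref{cost_e}, \eqref{rest_e}, and \eqref{residual_e},
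\begin{equation}\label{other_e}
\sum_{i\notin L}a_{0,i}\le mr+1-m(r-r'-1)=O(\ka).
\end{equation}
If $i\notin L$, at most $r'$ of the earlier sheets lie outside $L$.
By \eqref{subadd_e} and Lemma~\ref{local_lmm},
\begin{equation}\label{other_e2}
c_{0,i}\le c(i,L)+\frac{\la(r')}m\,a_{0,i}.
\end{equation}

The term $c(i,L)$ is zero unless $y_i$ passes through the origin.
There are $\mu-(r-r')=r'-\ka$ such sheets outside~$L$.
For each of them, $y_i=tz$ with $w_0(z)\ge0$.
The ideal of the set $\{q_l:l\in L\}\subset\bA^m_\Bbbk$ is generated by polynomials $g$
of degree at most $\ell(r)+1$, and for each of them
$$t^{\ell(r)+1}g(x_1/t,\ldots,x_m/t)\in I_L.$$
The minimum of $w_0(g(z))$ over these generators is $w_0(z-q_l)$ if $z$ specializes
to~$q_l$, and is zero if $z$ specializes to none of these points.
By Lemma~\ref{local_lmm}, $w_0(z-q_l)\le w_0(y_i-y_l)\le a_{0,i}/m$. Therefore,
\begin{equation}\label{other_e3}
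c(i,L)\le\ell(r)+1+a_{0,i}/m.
\end{equation}

Substituting \eqref{away_e}-\eqref{other_e3} into \eqref{global_e}, we obtain
$$\de(r)-\de(r-r')\le(r'-\ka)\big(\ell(r)+1\big)+O\big(\ka\la(\ka)\big).$$
By \eqref{delta_e}, the left-hand side is at least $r'\ell(r-r')$. Thus,
$$\ell(r)+1\le\frac{r'}\ka\big(\ell(r)+1-\ell(r-r')\big)+O\big(\la(\ka)\big).$$
Since $r'/\ka$ is bounded and $\ka=o(r)$, the right-hand side is $o(\la(r))$.
The left-hand side is $\la(r)+O(1)$, which is a contradiction for large~$r$.
We conclude that $\mu=r$ and $C$ is a cone.
This proves the first part of Theorem~\ref{rigid_thm}, and with it the whole theorem.

\begin{thebibliography}{dFEM}

\bibitem[Be]{Be} R.~Berman, {\it K\"ahler-Einstein metrics, canonical random point processes
and birational geometry}, arXiv:1307.3634.

\bibitem[BHJ]{BHJ} S.~Boucksom, T.~Hisamoto, and M.~Jonsson, {\it Uniform K-stability,
Duistermaat-Heckman measures and singularities of pairs},
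Ann.\ Inst.\ Fourier 67 (2017), 743--841.

\bibitem[Bo]{Bo} S.~Bozlee, {\it Close connectedness of the moduli stack of reduced curves},
arXiv:2604.03930.

\bibitem[dFEM]{dFEM} T.~de~Fernex, L.~Ein, and M.~Musta\c{t}\u{a},
{\it Multiplicities and log canonical threshold}, J.~Algebraic Geom.\ 13 (2004), 603--615.

\bibitem[D]{D} P.~Deligne, {\it Intersections sur les surfaces r\'eguli\`eres},
SGA~7~II, Expos\'e~X, Lecture Notes in Math.\ 340, Springer, 1973.

\bibitem[EMY]{EMY} L.~Ein, M.~Musta\c{t}\u{a}, and T.~Yasuda, {\it Jet schemes, log discrepancies
and inversion of adjunction}, Invent.\ Math.\ 153 (2003), 519--535.

\bibitem[GG]{GG} M.~Green and P.~Griffiths, {\it On the Tangent Space to the Space of Algebraic
Cycles on a Smooth Algebraic Variety}, Ann.\ of Math.\ Studies 157, Princeton, 2005.

\bibitem[G]{G} G.-M.~Greuel, {\it On deformation of curves and a formula of Deligne},
Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Math.\ 961, Springer, 1982, 141--168.

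\bibitem[H]{H} R.~Hartshorne, {\it Deformation Theory}, Graduate Texts in Math.\ 257,
Springer, 2010.

\bibitem[L]{L} E.~Larson, {\it The generality of a section of a curve}, arXiv:1605.06185.

\bibitem[M]{M} D.~Mumford, {\it Pathologies IV}, Amer.\ J.~Math.\ 97 (1975), 847--849.

\bibitem[Pe]{Pe} D.~Perrin, {\it Courbes passant par $m$ points g\'en\'eraux de $\bP^3$},
M\'em.\ Soc.\ Math.\ France 28--29 (1987).

\bibitem[P]{P} H.~Pinkham, {\it Deformations of algebraic varieties with $G_m$ action},
Ast\'erisque 20 (1974).

\bibitem[S1]{S1} J.~Stevens, {\it On the number of points determining a canonical curve},
Indag.\ Math.\ 51 (1989), 485--494.

\bibitem[S2]{S2} J.~Stevens, {\it Computing versal deformations},
Experiment.\ Math.\ 4 (1995), 129--144.

\bibitem[S3]{S3} J.~Stevens, {\it Non-smoothable curve singularities}, arXiv:2504.00854.

\end{thebibliography}

\end{document}
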